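\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{probl}{Problem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\let\geq\geqslant
\let\leq\leqslant
\newcommand{\Sup}[1]{\mathrm{sup}(#1)}
\newcommand{\Min}[1]{\mathrm{min}(#1)}
\newcommand{\lenv}[1]{{#1}_{\mathrm{le}}}
\newcommand{\henv}[1]{{#1}_{\mathrm{he}}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\Cnt}{\mathrm{C}_{0/1}}
\newcommand{\dec}{\mathrm{D}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Per}[1]{\mathsf{Per}_{#1}}
\newcommand{\Path}[1]{\mathsf{Path}_{#1}}
\newcommand{\ddeg}[2]{\#_{#2}(#1)}

\begin{document}

\title{Short Proofs of Lower Bounds for Monotone Counting Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $\{+,\times\}$-circuit \emph{counts} a polynomial if the two agree on all
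$0$-$1$ inputs. Jukna proved two general lower bounds on the size of such
circuits, using a different analysis of the circuit for each. We derive both,
in slightly stronger form, from one observation: if every intermediate result
that is not ``small'' is replaced by zero, then only multiples of the replaced
polynomials are lost. The exponential gaps between computing, counting and
deciding follow. The same observation shows directly that counting $s$-$t$
paths requires $2^{\Omega(n)}$ gates.\\[2ex]
\noindent{\bf Keywords:} monotone arithmetic circuits, counting complexity,
decomposition, lower bounds
\end{abstract}

\section{Introduction}

All polynomials in this paper have coefficients in $\NN=\{0,1,2,\ldots\}$.
A $\{+,\times\}$-\emph{circuit} starts from inputs, which are variables or
constants from $\NN$, and performs a sequence of \emph{gates}, each adding or
multiplying two earlier nodes. Its \emph{size} is the number of gates, and its
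output is the last gate (or an input, if there are no gates). Evaluating the
gates formally gives the polynomial $F$ \emph{produced} by the circuit. The
circuit
\begin{itemize}
\item \emph{computes} a polynomial $f$ if $F=f$;
\item \emph{counts} $f$ if $F$ and $f$ agree on all $0$-$1$ inputs;
\item \emph{decides} $f$ if $F$ and $f$ vanish on the same $0$-$1$ inputs.
\end{itemize}
The corresponding minimum sizes are denoted by $\CC(f)\geq\Cnt(f)\geq\dec(f)$.
Our upper bounds use no constants, so all results also hold for constant-free
circuits.

Counting circuits may exploit the identity $x^2=x$, so the two factors at a
product gate can share variables even when $f$ is multilinear. Sengupta and
Venkateswaran~\cite{SV} showed that the lower bound of Jerrum and Snir~\cite{JS}
for the permanent survives this relaxation. General criteria were then found
by Jukna~\cite{J}. His main theorem \cite[Theorem~8]{J} bounds $\Cnt(f)$ in
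terms of how many monomials can share a given number of variables. A second
criterion \cite[Theorem~9]{J} adapts a bound of Gashkov and
Sergeev~\cite{G,GS}; see also~\cite{Jtrop}.

Both proofs in \cite{J} follow the derivation of an individual monomial through
the circuit. The first passes to a parse-subcircuit, finds a balanced gate in
it by a subadditive weighting, and factors the output at that gate. It then
shows that the resulting product avoids all short monomials, and bounds its
size by a partition argument. The second introduces unary gates, attaches a
cofactor to every edge, and finds a cut consisting of light edges.

We replace both analyses of the circuit by one pass from the inputs to the
output (Lemma~\ref{lem:dec}), in which no monomial is followed. Each criterion
then amounts to choosing a meaning for the word ``small'' and doing a short
count. The whole proof of the main theorem (Theorem~\ref{thm:main} below) is in
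Sections~\ref{sec:lemmas} and~\ref{sec:main}, and it uses no outside result.

The ingredients have the following origins. Writing a polynomial as a short sum
of products, by setting gates to zero, goes back to Hyafil~\cite{H} and
Valiant~\cite{V}; a version for general norms is in~\cite{Jsidon}. Closest in
form to Lemma~\ref{lem:dec} is a decomposition of polytopes due to Hertrich and
Stargalla \cite[Lemma~3.5]{HS}, which also has a simple remainder and is stated
for numerical measures. Replacing gates one by one by simple objects is the
scheme of Razborov's method of approximations~\cite{R}. Lemma~\ref{lem:sup} is
folklore (cf.\ \cite[Lemma~5]{J}), and the count that ends
Section~\ref{sec:main} is a shortened form of \cite[Lemma~13]{J}. Our
contribution is to state the decomposition for an arbitrary notion of
smallness, and to notice that it then does all the structural work for counting
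circuits.

\section{Results}

The \emph{support} of a monomial is the set of its variables, and its
\emph{length} is the size of that set. Let $\Sup{f}$ be the family of supports
of the monomials of $f$, and let $\Min{f}$ consist of the inclusion-minimal
members of $\Sup{f}$. Since nothing cancels,
\begin{equation}\label{eq:sup}
\Sup{P+Q}=\Sup{P}\cup\Sup{Q},\qquad
\Sup{PQ}=\{b\cup c\colon b\in\Sup{P},\ c\in\Sup{Q}\}.
\end{equation}

\subsection{Lower bounds}

We use only one property of counting circuits.

\begin{lem}[Folklore]\label{lem:sup}
If $F$ and $f$ agree on all $0$-$1$ inputs, then $\Sup{F}=\Sup{f}$.
\end{lem}

Suppose that some polynomials have been declared \emph{small}. The only
requirement is that all constants and all variables are small. Call a
polynomial \emph{critical} if it is not small, but is the sum or the product of
two small polynomials.

\begin{lem}\label{lem:dec}
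If a circuit of size $s$ produces $F$, then
\[
F=R+P_1Q_1+\cdots+P_tQ_t\,,
\]
where $t\leq s$, the polynomial $R$ is small, and every $P_i$ is critical.
If $t=s\geq 1$, then $R=0$.
\end{lem}

Let $\ddeg{g}{r}$ be the largest number of members of $\Sup{g}$ that contain
one and the same $r$-element set. Here is the main theorem.

\begin{thm}\label{thm:main}
Let $m\geq 2$ and $f=g+h$, where $g\neq 0$, all monomials of $g$ have length at
least $m$, and all monomials of $h$ have length at most $m/3$. Then, for some
integer $r$ with $m/3<r\leq 2m/3$,
\[
\Cnt(f)\geq\frac{|\Sup{g}|}{\ddeg{g}{r}\cdot\ddeg{g}{m-r}}\,.
\]
\end{thm}

This is \cite[Theorem~8]{J}, except that $h$ may now have monomials of length
exactly $m/3$. The proof shows that the bound holds already for the number of
product gates.

For the second criterion, a polynomial $f$ is called $(k,l)$-\emph{free} if
there are no polynomials $P,Q$ with $\Sup{PQ}\subseteq\Sup{f}$, $|\Min{P}|>k$
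and $|\Min{Q}|>l$.

\begin{thm}\label{thm:free}
Let $k,l\geq 1$, and let $f$ be $(k,l)$-free with $\Cnt(f)\geq 1$. Then
$\Sup{f}$ is a union of at most $2\Cnt(f)$ families $\Sup{PQ}$ with
$|\Min{PQ}|\leq k^2l$. Consequently,
\[
\Cnt(f)\geq\frac{|\Min{f}|}{2k^2l}\,.
\]
\end{thm}

In \cite[Theorem~9]{J} this is stated for $k\leq l$, with $kl^2$ in place of
the smaller $k^2l$. The assumption $\Cnt(f)\geq 1$, tacit there, only excludes
circuits without gates.

\subsection{Gaps}

We also recover the three separations of \cite[Theorems~2--4]{J}. The
\emph{envelopes} $\henv{f}$ and $\lenv{f}$ are the homogeneous parts of $f$ of
highest and of lowest degree. Neither is harder to compute than~$f$~\cite{JS},
so the first theorem separates computing from counting.

\begin{thm}\label{thm:env}
For suitable multilinear polynomials $f$ and $g$ in $n$ variables, $\Cnt(f)$
and $\Cnt(g)$ are $O(n)$, whereas $\Cnt(\henv{f})$ and $\Cnt(\lenv{g})$ are
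$2^{\Omega(\sqrt{n})}$.
\end{thm}

The other two separate counting from deciding. Let
$\Per{n}=\sum_{\pi}\prod_{i=1}^n x_{i,\pi(i)}$ be the permanent. Let $\Path{n}$
be the multilinear polynomial whose variables are the edges of the complete
undirected graph on $\{s,1,\ldots,n,t\}$, and whose monomials are the simple
$s$-$t$ paths.

\begin{thm}\label{thm:per}
For $n\geq 3$, the polynomial $f=\Per{n}+\sum_{i,j}x_{ij}$ has
$\dec(f)\leq n^2$ and $\Cnt(f)\geq 2^{n/3}$.
\end{thm}

\begin{thm}\label{thm:path}
We have $\dec(\Path{n})=O(n^3)$ and $\Cnt(\Path{n})=2^{\Omega(n)}$.
\end{thm}

The lower bound for $\Path{n}$ in \cite{J} is $2^{n^{\Omega(1)}}$. It is
obtained through two reductions from the lower bound for monotone real circuits
recognizing cliques, and \cite[Problem~2]{J} asks for a direct proof.
Section~\ref{sec:path} gives one.

\section{An Application}

Theorems~\ref{thm:env} and~\ref{thm:per} rest on the following case of
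Theorem~\ref{thm:main}, noted in~\cite{J}.

\begin{cor}\label{cor:per}
If $n\geq 3$ and all monomials of $h$ have length at most $n/3$, then
$\Cnt(\Per{n}+h)\geq 2^{n/3}$.
\end{cor}

\begin{proof}
At most $(n-r)!$ perfect matchings contain $r$ given edges. So
Theorem~\ref{thm:main} with $m=n$ gives the lower bound $\binom{n}{r}$ for some
$n/3<r\leq 2n/3$. For $j=\min\{r,n-r\}$ we have
$\binom{n}{r}\geq(n/j)^j\geq 2^{n/3}$.
\end{proof}

\section{Proof of Lemmas~\ref{lem:sup} and~\ref{lem:dec}}
\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:sup}]
Let $\gamma(a)$ be the sum of the coefficients of those monomials of $f$ whose
support is $a$. Then $a\in\Sup{f}$ if and only if $\gamma(a)>0$. The value of
$f$ on the characteristic vector of $a$ is $\sum_{b\subseteq a}\gamma(b)$. By
induction on $|a|$, these values determine $\gamma(a)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dec}]
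Evaluate the gates in order, but whenever a result is not small, put it on a
list and pass on $0$ instead. Only small polynomials are passed on, so the list
$P_1,\ldots,P_t$ consists of critical polynomials, at most one per gate. Let
$R$ be the polynomial passed on by the output. If $t=s\geq1$, then every gate
passes on $0$, and so $R=0$.

The set $I$ of all sums $P_1Q_1+\cdots+P_tQ_t$ is closed under addition and
under multiplication by any polynomial. By induction, the polynomial that the
original circuit produces at a node is the one now passed on, plus a member
of~$I$. Indeed, this holds at the inputs, and it is preserved by adding, by
multiplying, and by replacing some $P_i$ with~$0$. At the output it is the
claim.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

Call a polynomial small if none of its monomials is longer than $2m/3$.
Variables are small because $m\geq 2$. Apply Lemma~\ref{lem:dec} to a circuit
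of size $s=\Cnt(f)$ counting~$f$. By Lemma~\ref{lem:sup}, $\Sup{f}$ is the
union of $\Sup{R}$ and the families $\Sup{P_iQ_i}$. As $R$ is small, $\Sup{R}$
contains no set of $\Sup{g}$. Hence one of the other families, say $\Sup{PQ}$,
contains at least $|\Sup{g}|/s$ sets of $\Sup{g}$.

A sum of small polynomials is small, so the critical polynomial $P$ is a
product $UV$ of small ones. Since $P$ has a monomial longer than $2m/3$, one
factor, say $U$, has a monomial longer than $m/3$. Let $b$ be its support and
$r=|b|$. Then $m/3<r\leq 2m/3$. Write $PQ=UW$ with $W=VQ$.

For every $c\in\Sup{W}$, the set $b\cup c$ lies in $\Sup{f}$. It is too large
for $\Sup{h}$, so it lies in $\Sup{g}$. Therefore $b\cup c$, and with it
$c\setminus b$, takes at most $\ddeg{g}{r}$ values, and
$|c\setminus b|\geq m-r$. Every set in $\Sup{UW}$ contains one of the sets
$c\setminus b$, and each of these is contained in at most $\ddeg{g}{m-r}$ sets
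of $\Sup{g}$. Thus $|\Sup{g}|/s\leq\ddeg{g}{r}\cdot\ddeg{g}{m-r}$. \qed

\section{Proof of Theorem~\ref{thm:free}}

Put $\mu(P)=|\Min{P}|$. By \eqref{eq:sup}, a minimal set of a sum is minimal in
one of the summands, and a minimal set of a product is a union of minimal sets
of the two factors. Hence
\[
\mu(P+Q)\leq\mu(P)+\mu(Q)\qquad\mbox{and}\qquad\mu(PQ)\leq\mu(P)\mu(Q)\,.
\]
Call $P$ small if $\mu(P)\leq k$, and apply Lemma~\ref{lem:dec} to a circuit of
size $s=\Cnt(f)$ counting~$f$. By Lemma~\ref{lem:sup},
$\Sup{P_iQ_i}\subseteq\Sup{f}$. Since $\mu(P_i)>k$, freeness gives
$\mu(Q_i)\leq l$.

If $P_i=UV$ with $U$ and $V$ small, then $\mu(P_iQ_i)\leq k^2l$. If $P_i=U+V$,
split $P_iQ_i$ into the products $UQ_i$ and $VQ_i$, each with $\mu\leq kl$.
Finally, $R\cdot 1$ is a product with $\mu\leq k$, and it is needed only when
$t<s$. So $\Sup{f}$ is the union of the supports of at most $2s$ products, each
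with $\mu\leq k^2l$. It follows that $\mu(f)\leq 2sk^2l$. \qed

\begin{rem}
Multiplication can decrease $\mu$, which \cite[Remark~3]{J} identifies as the
main obstacle in passing to counting circuits. It causes no trouble here,
because Lemma~\ref{lem:dec} assumes no monotonicity of smallness.
\end{rem}

\section{Proof of Theorems~\ref{thm:env} and~\ref{thm:per}}

\begin{proof}[Proof of Theorem~\ref{thm:env}]
We use the examples of \cite{J}, with repeated factors removed from the second.
Take the largest $m$ with $m^2+m\leq n$. Let $f$ and $g$ be obtained from
\[
F=\prod_{i=1}^m\sum_{j=1}^m x_{ij}y_j\qquad\mbox{and}\qquad
G=\bigg(\prod_{i=1}^m\sum_{j=1}^m x_{ij}\bigg)
  \bigg(\prod_{j=1}^m\sum_{i=1}^m x_{ij}\bigg)
\]
by expanding and lowering every positive exponent to $1$. The displayed
formulas count $f$ and $g$ with $O(n)$ gates.

A term of $F$ selects one entry in each row of the matrix $(x_{ij})$, and its
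length is $m$ plus the number of columns hit. So
$\henv{f}=y_1\cdots y_m\Per{m}$. A term of $G$ selects one entry in each row,
and then one in each column. Its length is at least $m$, with equality exactly
when both selections are the same perfect matching. So $\lenv{g}=\Per{m}$. Set
all $y_j$ to $1$ and apply Corollary~\ref{cor:per} with $h=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:per}]
The sum $\sum_{i,j}x_{ij}$ decides $f$, and the lower bound is
Corollary~\ref{cor:per}.
\end{proof}

\section{Proof of Theorem~\ref{thm:path}}
\label{sec:path}

The Bellman--Ford recursion~\cite{B,F} sums over all $s$-$t$ walks with at most
$n+1$ edges using $O(n^3)$ gates, and so decides $\Path{n}$.

For the lower bound, let $k=\lfloor n/2^{21}\rfloor\geq 1$, and call a
polynomial small if none of its monomials is longer than $2k$. We repeat the
first two paragraphs of Section~\ref{sec:main}, with the $n!$ Hamiltonian
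$s$-$t$ paths in place of $\Sup{g}$. This gives a product $UW$ such that
\begin{itemize}
\item $U$ is small, and some $b\in\Sup{U}$ has $k<|b|\leq 2k$;
\item every set in $\Sup{UW}$ is an $s$-$t$ path;
\item $\Sup{UW}$ contains at least a $1/\Cnt(\Path{n})$ fraction of the
Hamiltonian paths.
\end{itemize}
Mark those of the inner nodes $1,\ldots,n$ that are touched by $b$, and let $w$
be their number. Since $b$ is part of a path, it touches at least $|b|+1$
nodes, and so $k\leq w\leq 4k$. The marked nodes cut every Hamiltonian path
into $w+1$ segments. Put $j=\lceil w/2\rceil$. We claim that
\begin{equation}\label{eq:short}
\mbox{every Hamiltonian path in $\Sup{UW}$ has $j$ segments of total length at
most $4k$.}
\end{equation}
Write the path as $a=u\cup c$ with $u\in\Sup{U}$ and $c\in\Sup{W}$, and let
$d=c\setminus b\subseteq a$. The set $b\cup d=b\cup c$ is also an $s$-$t$ path,
so every inner node has degree $0$ or $2$ in it. An unmarked inner node
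therefore has degree $0$ or $2$ in $d$, so each segment of $a$ lies in $d$ or
is disjoint from~$d$. A marked node has degree at most $1$ in $d$, so two
consecutive segments cannot both lie in~$d$. Thus at least $j$ segments lie in
$a\setminus d\subseteq u\cup b$. Since $|u\cup b|\leq 4k$, this
proves~\eqref{eq:short}.

There are $\binom{n}{w}$ possible sequences of segment lengths, and each comes
from the same number of Hamiltonian paths. To specify a sequence allowed by
\eqref{eq:short}, choose the $j$ segments (at most $2^{w+1}$ ways), their
lengths (at most $\binom{4k}{j}\leq 2^{4k}$ ways), and the other $w+1-j$
lengths, whose sum is now fixed (at most $\binom{n}{w-j}$ ways). Using
$w/(n-w)\leq 2^{-18}$ and $j\geq k/2$, we get
\[
\frac{1}{\Cnt(\Path{n})}
\leq 2^{8k+1}\binom{n}{w-j}\binom{n}{w}^{-1}
\leq 2^{8k+1}\Big(\frac{w}{n-w}\Big)^{j}
\leq 2^{1-k}\,.
\]
Hence $\Cnt(\Path{n})\geq 2^{k-1}$. \qed

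\section{Conclusion and Open Problems}

All the lower bounds above come from Lemma~\ref{lem:dec}, with smallness
meaning either ``only short monomials'' or ``few minimal sets''. Counting
enters only through the equality $\Sup{F}=\Sup{f}$. So, as in \cite{J}, the
bounds also hold for circuits that build families of sets by the two operations
in~\eqref{eq:sup}.

We have not optimized the constant in Theorem~\ref{thm:path}. Dynamic
programming over sets of visited nodes~\cite{HK} computes $\Path{n}$ with
$O(n^22^n)$ gates, which leaves the base of the exponent open.

\begin{probl}
Is $\Cnt(\Path{n})\geq 2^{n-o(n)}$?
\end{probl}

\end{document}
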